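\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pv}{\mathop{\mathrm{p.v.}}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\a{\alpha}
\def\b{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\th{\theta}
\def\De{\Delta}
\def\La{\Lambda}
\begin{document}

\begin{center}
{\Large A short proof of Uchiyama's formula for the\\[1mm] hitting distribution of a line segment}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip4mm

{\bf Abstract}\,\, For a random walk on $\Z^2$ with zero mean and a finite moment of some order greater than $5/2$, Uchiyama showed that the hitting distribution of a segment of the real axis agrees with the Brownian density, with a relative error that decays as the inverse square root of the distance to the edges. We give a short self-contained proof. It applies optional stopping to two explicit functions and uses no result on the hitting of a half-line.\footnote{{\it key words}: harmonic measure, line segment, planar random walk, Cauchy process, optional stopping.}

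\section{Introduction and Results}

Consider a random walk $S_j=S_0+\xi_1+\cdots+\xi_j$ with i.i.d.\ increments on $\Z^2$, regarded as a subset of $\C$, and write $P_z$ and $E_z$ when $S_0=z$. We assume that the walk is irreducible and that
\begin{equation}\label{mom}
E[\xi_1]=0,\qquad E[|\xi_1|^{2+\de}]<\infty\quad\mbox{for some }\de>1/2 .
\end{equation}
For an integer $n\ge1$ put $n_*=n-1/2$ and $I(n)=(-n_*,n_*)\subset\R$. Let $H^{I(n)}_x(s)$ be the $P_x$-probability that $S$ first enters $I(n)$ at the site $s$. For real $x$ with $|x|>n_*$ its Brownian counterpart is the density
\[
h^{I(n)}_x(s)=\frac{\sqrt{x^2-n_*^2}}{\pi|x-s|\sqrt{n_*^2-s^2}} .
\]

For the simple random walk Kesten \cite{K} bounded the hitting distribution from infinity by $C[n(n-|s|)]^{-1/2}$. Lawler and Limic \cite{LL} extended the related Beurling estimate to walks with more than three moments. Uchiyama found the asymptotic form of the hitting distribution for a line \cite{U1}, a half-line \cite{U} and a segment \cite{U2}. Our purpose is to give a simpler proof of the main result of the last paper.

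\begin{Thm}[\cite{U2}: Theorem 1]\label{thm1}
There is a constant $C$, depending only on the law of $\xi_1$, such that for all integers $n\ge1$, $|s|<n$ and $|x|\ge n$,
\[
\Bigg|\frac{H^{I(n)}_x(s)}{h^{I(n)}_x(s)}-1\Bigg|\le\frac{C}{\sqrt{(|x|-n_*)\wedge(n-|s|)}} .
\]
\end{Thm}

Letting $x\to\infty$ gives the refinement of Kesten's bound noted in \cite{U2}. That paper also contains results in terms of renewal functions, and results for starting points inside the segment, which we do not treat.

The proof in \cite{U2} takes as input the half-line version of Theorem \ref{thm1} (\cite{U}: Theorem 1.3). It expands $H^{I(n)}_x$ in a series according to the number of passages over the segment, and compares this with the Brownian series through seven kernel estimates. We use neither the half-line result nor the series, and we need no estimate of a Green function or a potential kernel. The only fact about the walk that we quote is its recurrence (\cite{S}: Section 8).

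The idea is as follows. As a function of $x$, the Brownian density is almost harmonic for the trace of $S$ on the real axis. Its defect at a site is dominated by a weighted probability of jumping from that site directly into the segment. Along the path such probabilities add up to hitting probabilities. The error in Theorem \ref{thm1} is therefore controlled by the chance of entering the segment between $s$ and the nearer edge. This chance is bounded by the same argument, applied to a second function attached to a shorter segment.

The reduction to the trace, and the use of unit cells with half-integer endpoints, are taken from \cite{U2}. The estimate (I) below is a quantitative form of an asymptotic relation in \cite{U1}. We claim no novelty for it, and prove it from the standard Fourier formula for the trace (see e.g.\ \cite{F}). Inserting a harmonic function of the limit process into the generator of a walk, and compensating for the error, is a known method for walks in cones \cite{V,DW}. The closest instance we know is due to Cygan, Denisov, Palmowski and Wachtel \cite{CDPW}. They treat stable walks of index different from $1$ under a local assumption similar to (I), using a shifted Martin kernel and a compensator built from the Green function. Here the one-step entrance probabilities serve as the compensator.

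In Section 2 we state three estimates and deduce Theorem \ref{thm1} from them. They are proved in Section 3, with the help of a contour integral evaluated in the Appendix.

\section{Proof of Theorem \ref{thm1}}

Start $S$ on the real axis and let $X_0,X_1,\ldots$ be its successive positions on that axis. By recurrence and irreducibility, $X$ is a random walk on $\Z$ that visits every site. Put
\[
p(k)=P_0[X_1=k],\qquad Lf(x)=\sum_kp(k)[f(x+k)-f(x)],
\]
and let $\sigma^2$ be the square root of the determinant of the covariance matrix of $\xi_1$. The letters $C$ and $c$ denote positive constants that depend only on the law of $\xi_1$.

Our two test functions belong to one family. For real numbers $\a<\ga\le\b$ define
\[
u(y)=\frac{\sqrt{(y-\a)(y-\b)}}{|y-\ga|}\quad(y\notin[\a,\b]),\qquad u(y)=0\quad(y\in[\a,\b]),
\]
and $m=\pi\sqrt{(\ga-\a)(\b-\ga)}$. With $J_k=(k-\frac12,k+\frac12]$ put
\[
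U(k)=\int_{J_k}u(y)\,dy+m\,{\bf 1}(\ga\in J_k)\qquad(k\in\Z).
\]
This function is bounded and non-negative. In (II) and (III), $x$ is an integer such that $\De:={\rm dist}(x,[\a,\b])\ge1/2$ and $|x-\ga|\ge1$, and
\[
M=\frac{\sqrt{\b-\a}}{|x-\ga|}.
\]
The three estimates are the following.

\medskip
(I)\quad $\displaystyle p(k)=\frac{\sigma^2}{\pi(k^2-1/4)}+O(|k|^{-5/2})$\quad and\quad $\displaystyle\lim_{N\to\infty}\sum_{|k|\le N}kp(k)=0$.

\medskip
(II)\quad $|U(x)-u(x)|\le M\le u(x)/\sqrt\De$.

\medskip
(III)\quad $|LU(x)|\le CM/\De$.

\medskip
We now prove the theorem. Since $-S$ satisfies the same assumptions as $S$, we may take $s\ge0$. Let $K\ge2$ be an integer, to be fixed in Step 2; until then no constant depends on it. For $n<K$ there is nothing to prove, because $h^{I(n)}_x(s)$ is then bounded away from zero and $n-s<K$. So let $n\ge K$, and put
\[
d=n-s,\qquad \ell=d\vee K,\qquad b=n_*-\ell,\qquad \rho(y)=|y|-n_* .
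\]
Note that $b\ge-1/2$ and $0<s-b\le K$. Let $A=\Z\cap I(n)$, and let $B=\Z\cap(b,n_*)$ be the set of the last $\ell$ sites of $A$. Fix $x$ with $|x|\ge n$, let $\tau$ be the time at which $X$ first enters $A$, and put
\[
W=E_x\sum_{j<\tau}\frac1{\rho(X_j)\,|X_j-b|}.
\]
For a bounded function $\varphi$ on $\Z$, the process $\varphi(X_j)-\sum_{i<j}L\varphi(X_i)$ is a martingale. Stopping it at $\tau\wedge j$ and letting $j\to\infty$, we see that
\begin{equation}\label{stop}
|E_x\varphi(X_\tau)-\varphi(x)|\le\kappa W\quad\mbox{if}\quad |L\varphi(y)|\le\frac{\kappa}{\rho(y)|y-b|}\ \mbox{ for all }|y|\ge n .
\end{equation}

\medskip\noindent
{\it Step 1: $W$ is bounded by hitting probabilities.} By (I) there is an integer $k_0\ge1$ such that $p(k)\ge c\int_{J_k}t^{-2}dt$ for $|k|>k_0$. We require $K\ge2k_0$. Let $D$ be a set of $N\ge2k_0$ consecutive integers, and let $y\notin D$ be an integer at distance $\rho+1/2$ from $D$. Then $\rho\ge1/2$ and
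\[
P_y[X_1\in D]\ge c\int_{\rho+k_0}^{\rho+N}\frac{dt}{t^2}\ge\frac{c'N}{\rho(\rho+N)} .
\]
For $y\ge n$ take $D=B$, so that $\rho=\rho(y)$ and $\rho+N=y-b$. For $y\le-n$ take $D=A$, so that $\rho=\rho(y)$ and $\rho+N=|y|+n_*\le3|y-b|$. In both cases
\[
\frac1{\rho(y)|y-b|}\le C\Big(\frac1\ell P_y[X_1\in B]+\frac1nP_y[X_1\in A]\Big).
\]
For $D\subset A$ the Markov property gives $E_x\sum_{j<\tau}P_{X_j}[X_1\in D]=P_x[X_\tau\in D]$. Hence
\begin{equation}\label{W1}
W\le C\Big(\frac1\ell P_x[X_\tau\in B]+\frac1n\Big)<\infty .
\end{equation}

\medskip\noindent
{\it Step 2: the first test function.} Let $g$ be the function $U$ for $(\a,\b,\ga)=(-n_*,b,b)$. Here $m=0$ and $u(y)=\sqrt{(y+n_*)/(y-b)}$ outside $[-n_*,b]$. Since $b+n_*\ge n/2$, we have $g\ge\sqrt{n/(2\ell)}$ on $B$. By (III), $g$ satisfies the condition in (\ref{stop}) with $\kappa=C\sqrt n$. Therefore
\[
\sqrt{\frac{n}{2\ell}}\;P_x[X_\tau\in B]\le E_xg(X_\tau)\le g(x)+C\sqrt n\,W .
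\]
Substitution into (\ref{W1}) gives, with $C_1$ independent of $K$,
\[
W\le C_1\Big(\frac{g(x)}{\sqrt{n\ell}}+\frac{W}{\sqrt\ell}+\frac1n\Big).
\]
Now fix $K\ge(2k_0)\vee(4C_1^2)$. As $\ell\ge K$, the middle term on the right is at most $W/2$ and can be absorbed on the left. We also have $\ell\ge d$, and $g(x)\le C\sqrt{|x+n_*|/|x-b|}$ by (II). Moreover $|y-b|$ and $|y-s|$ are comparable for $|y|\ge n$, because both are at least $1$ and $|s-b|\le K$. Thus
\begin{equation}\label{W2}
nW^2\le C\Big(\frac{|x+n_*|}{d\,|x-s|}+\frac1n\Big).
\end{equation}

\medskip\noindent
{\it Step 3: the second test function.} Now take $(\a,\b,\ga)=(-n_*,n_*,s)$. Then $U=m{\bf 1}_{\{s\}}$ on $A$, so that
\[
E_xU(X_\tau)=mH^{I(n)}_x(s),\qquad\mbox{while}\qquad u(x)=mh^{I(n)}_x(s).
\]
By (III) and the comparability just noted, (\ref{stop}) applies to $U$ with $\kappa=C\sqrt n$. Together with (II) it yields, for $\rho=\rho(x)$,
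\begin{equation}\label{last}
\Bigg|\frac{H^{I(n)}_x(s)}{h^{I(n)}_x(s)}-1\Bigg|\le\frac1{\sqrt\rho}+\frac{C\sqrt n\,W}{u(x)} .
\end{equation}
We have $(x-s)^2u(x)^2=|x+n_*|\,|x-n_*|=\rho(\rho+2n_*)$. Using (\ref{W2}), and then the inequalities $|x-s|\le|x-n_*|+d$ and $|x-s|\le\rho+2n_*$, we obtain
\[
\frac{nW^2}{u(x)^2}\le C\Big(\frac{|x-s|}{d\,|x-n_*|}+\frac{(x-s)^2}{n\rho(\rho+2n_*)}\Big)
\le C\Big(\frac1d+\frac1\rho+\frac1n+\frac2\rho\Big).
\]
Since $d\le n$, the right side of (\ref{last}) is at most $C/\sqrt{\rho\wedge d}$. This proves Theorem \ref{thm1}. \qed

{\sc Remark.} The moment condition enters the estimates only through (I). The conclusion therefore holds for every irreducible recurrent walk on $\Z$ whose step distribution satisfies (I) with some constant $\sigma^2>0$.

\section{Proofs of (I) through (III)}

\noindent{\it Proof of} (I). We may assume $1/2<\de<1$ in (\ref{mom}). Write $\xi_1=\xi'+i\xi''$ and
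\[
\psi(t,\th)=E[e^{i(t\xi'+\th\xi'')}],\quad q(t,\th)=\tfrac12E[(t\xi'+\th\xi'')^2],\quad \phi(t)=\sum_kp(k)e^{ikt}.
\]
By irreducibility $q$ is positive definite, and $|1-\psi|\ge c(t^2+\th^2)$ for $|t|\le4$, $|\th|\le\pi$. If $T$ is the time of the first return of $S$ to the real axis, then for $0<w<1$
\[
\frac1{1-E_0[w^Te^{itS_T}]}=\sum_{j\ge0}w^jE_0[e^{itS_j};S_j\in\R]=\frac1{2\pi}\int_{-\pi}^\pi\frac{d\th}{1-w\psi(t,\th)} .
\]
Letting $w\uparrow1$ gives the first of the following identities, for $0<|t|\le4$; the second is elementary:
\begin{equation}\label{two}
\frac1{1-\phi(t)}=\frac1{2\pi}\int_{-\pi}^\pi\frac{d\th}{1-\psi(t,\th)},\qquad
\frac1{\sigma^2|t|}=\frac1{2\pi}\int_{-\infty}^\infty\frac{d\th}{q(t,\th)} .
\end{equation}

We compare them scale by scale. For $0<\la\le1$ let $\|f\|_\la$ be the H\"older norm $C^{2,\de}$ of $t\mapsto f(\la t)$ on $\{1\le|t|\le4\}$. Suppose that $\|f_i\|_\la\le C\mu$, and that $|f_i(t)|\ge c\mu$ for $\la\le|t|\le4\la$ ($i=1,2$). Then the chain and product rules give
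\begin{equation}\label{rec}
\|1/f_i\|_\la\le C'\mu^{-1},\qquad \|1/f_1-1/f_2\|_\la\le C'\mu^{-2}\|f_1-f_2\|_\la .
\end{equation}
By (\ref{mom}), the function $1-\psi-q$ has $\de$-H\"older second derivatives and vanishes at the origin together with its derivatives of order at most $2$. With $\th$ fixed and $\La=\la+|\th|$, this gives $\|1-\psi-q\|_\la\le C\La^{2+\de}$. Clearly $\|q\|_\la\le C\La^2$. So (\ref{rec}) with $\mu=\La^2$ shows that
\[
\Big\|\frac1{1-\psi}-\frac1q\Big\|_\la\le C\La^{\de-2}\quad(|\th|\le\pi),\qquad\Big\|\frac1q\Big\|_\la\le C\th^{-2}\quad(|\th|>\pi).
\]
Integrating over $\th$ and using (\ref{two}), we get
\[
\Big\|\frac1{1-\phi}-\frac1{\sigma^2|t|}\Big\|_\la\le C\la^{\de-1}.
\]
Both functions on the left satisfy the hypotheses of (\ref{rec}) with $\mu=1/\la$. (The lower bound for the first follows from this estimate when $\la$ is small, and from $|1-\phi|\le2$ otherwise.) Hence $\|1-\phi-\sigma^2|t|\,\|_\la\le C\la^{1+\de}$, and so the $2\pi$-periodic function
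\[
R(t)=\phi(t)-1+2\sigma^2|\sin(t/2)|
\]
satisfies $\|R\|_\la\le C\la^{1+\de}$. Its Fourier coefficients are
\[
r_k=p(k)-{\bf 1}(k=0)-\frac{\sigma^2}{\pi(k^2-1/4)} .
\]

The bound on $\|R\|_\la$ shows that $R$ is $C^1$, that $R'(0)=0$, and that $R'$ is absolutely continuous with $|R''(t)|\le C|t|^{\de-1}$ for $0<|t|\le4$. Taking $\la=1\wedge(|t|/2)$, it also gives
\[
|R''(t+\eta)-R''(t)|\le C\eta^\de/|t|\qquad(0<\eta\le1/2,\ \ 2\eta\le|t|\le\pi).
\]
For large $|k|$ choose $\eta=\pi/|k|$ and split the following integral at $|t|=2\eta$:
\[
k^2|r_k|\le\frac1{4\pi}\int_{-\pi}^\pi|R''(t+\eta)-R''(t)|\,dt\le C\eta^\de\log(1/\eta).
\]
Since $\de>1/2$, this gives $r_k=O(|k|^{-5/2})$. The Fourier series of $R$ may now be differentiated term by term, so $\sum_{|k|\le N}kp(k)=\sum_{|k|\le N}kr_k\to-iR'(0)=0$. \qed

\noindent{\it Proof of} (II). In the variable $v=1/(y-\ga)$ we have
\[
u^2=\omega(v)\vee0,\qquad \omega(v)=\big(1+(\ga-\a)v\big)\big(1-(\b-\ga)v\big).
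\]
The polynomial $\omega$ is concave (linear if $\ga=\b$) and has slope $\pm(\b-\a)$ at its zeros. Thus $|\omega'|\le\b-\a$ wherever $\omega>0$. As $|u(y)-u(x)|^2\le|u(y)^2-u(x)^2|$, it follows that
\begin{equation}\label{hold}
|u(y)-u(x)|\le\sqrt{\frac{(\b-\a)\,|y-x|}{|x-\ga|\,|y-\ga|}}\qquad(y\ne\ga).
\end{equation}
For $y\in J_x$ we have $|y-x|\le1/2$ and $|y-\ga|\ge|x-\ga|/2$, so the right side is at most $M$. This proves the first inequality of (II). The second follows from $(x-\a)(x-\b)\ge(\b-\a)\De$. \qed

\noindent{\it Proof of} (III). Let $\bar p$ be the step function equal to $p(k)-{\bf 1}(k=0)$ on $J_k$. Its integral is zero, so
\[
LU(x)=\int\bar p(y-x)[u(y)-u(x)]\,dy+m\,\bar p(\ga-x).
\]
By Lemma \ref{lemA} of the Appendix, this expression vanishes when $\bar p(y)$ is replaced by $y^{-2}$. With $r(y)=\bar p(y)-\sigma^2/(\pi y^2)$ we therefore have
\begin{equation}\label{err}
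LU(x)=\pv\int r(y-x)[u(y)-u(x)]\,dy+m\,r(\ga-x).
\end{equation}
The first half of (I) gives $|r(y)|\le C|y|^{-5/2}$ for all $y\ne0$. The second half gives $\pv\int y\,r(y)\,dy=0$, whence
\begin{equation}\label{drift}
\Big|\pv\int_{|y|\le\De/2}y\,r(y)\,dy\Big|=\Big|\int_{|y|>\De/2}y\,r(y)\,dy\Big|\le C\De^{-1/2}.
\end{equation}
We bound three contributions to (\ref{err}), using repeatedly that $\De\le|x-\ga|$.

{\it The point mass.} For $y\notin[\a,\b]$ we have
\begin{equation}\label{mass}
(\ga-\a)(\b-\ga)\le(\b-\a)|y-\ga| .
\end{equation}
Taking $y=x$ gives $m|r(\ga-x)|\le C\sqrt{\b-\a}\,|x-\ga|^{-2}\le CM/\De$.

{\it The range $|y-x|>\De/2$.} By (\ref{hold}) its contribution is at most
\[
C\sqrt{\frac{\b-\a}{|x-\ga|}}\int_{|y-x|>\De/2}\frac{dy}{(y-x)^2\sqrt{|y-\ga|}} .
\]
The part of this integral with $|y-\ga|\ge|x-\ga|/2$ is at most $C\De^{-1}|x-\ga|^{-1/2}$. On the remaining part $|y-x|\ge|x-\ga|/2$, which gives at most $C|x-\ga|^{-3/2}$. The contribution is thus at most $CM/\De$.

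{\it The range $|y-x|\le\De/2$.} Differentiating $u^2=\omega(v)$ in $y$ gives
\[
2uu'=-\omega'v^2,\qquad 2uu''+2(u')^2=\omega''v^4+2\omega'v^3 .
\]
We know that $|\omega'|\le\b-\a$, and $|\omega''v|\le2(\b-\a)$ by (\ref{mass}). In the present range
\[
u\ge|v|\sqrt{(\b-\a)\De/2},\qquad |v|\le\frac2{|x-\ga|}\le\frac2\De .
\]
Hence $|u'|\le CM\De^{-1/2}$ and $|u''|\le CM\De^{-3/2}$. By Taylor's formula and (\ref{drift}) the contribution is at most
\[
CM\De^{-1/2}\cdot\De^{-1/2}+CM\De^{-3/2}\int_{|y|\le\De/2}|y|^{-1/2}dy\le C'M/\De .
\]
The three bounds together prove (III). \qed

\section{Appendix}

The following identity expresses the classical fact that $u$, completed by the mass $m$ at $\ga$, is harmonic outside $[\a,\b]$ for the Cauchy process.

\begin{Lem}\label{lemA}
For real $x\notin[\a,\b]$,
\[
\pv\int\frac{u(y)-u(x)}{(y-x)^2}\,dy+\frac m{(\ga-x)^2}=0 .
\]
\end{Lem}

\noindent{\it Proof.} Let $F(z)=\sqrt{(z-\a)(z-\b)}/(z-\ga)$ on $\C\setminus[\a,\b]$, with the branch for which $F(\infty)=1$. Then $F=u$ on $\R\setminus[\a,\b]$, and
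\[
F(y+i0)=\frac{i\sqrt{(y-\a)(\b-y)}}{y-\ga}\qquad(\a<y<\b,\ y\ne\ga).
\]
So the boundary values of $F$ from above have real part $u$. The function $(F(z)-F(x))/(z-x)^2$ is holomorphic in the upper half-plane and is $O(|z|^{-2})$ at infinity. Its integral along the real line, indented by small upper semicircles at $x$ and $\ga$, is therefore zero.

As the radii shrink, the semicircle at $x$ contributes $-\pi iF'(x)$, which is purely imaginary. If $\ga<\b$, then $F$, continued from above, has a simple pole at $\ga$ with residue $im/\pi$, and the semicircle there contributes $m/(\ga-x)^2$. If $\ga=\b$, then $F(z)=O(|z-\b|^{-1/2})$ near $\b$, and the contribution is $0$, in agreement with $m=0$. Taking real parts proves the lemma. \qed

\end{document}
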